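\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{corollary}[dfn]{Corollary}
\newtheorem{question}[dfn]{Question}
\newenvironment{pf}{\noindent{\bf Proof.}}
{\enspace\vrule height5pt depth0pt width5pt}

\def\A {{\mathcal A}}
\def\C {{\mathcal C}}
\def\F {{\mathcal F}}
\def\G {{\mathcal G}}
\def\HH {{\mathcal H}}
\def\L {{\mathcal L}}
\def\ex {{\rm ex}}
\def\dup {{\rm dup}}

\begin{document}

\title{A short proof of Liu's theorem on homomorphism counts in robustly sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu proved that, in a hereditary class of graphs whose shallow minors are sparse, the maximum number of homomorphisms from a fixed graph is essentially attained by duplicating parts of a homomorphic image of that graph.
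His theorem gives the order of magnitude of homomorphism, subgraph and induced subgraph counts in classes with bounded expansion, and gives their exponent in nowhere dense classes.

We present a short, self-contained proof of the theorem in its general form, with labelled graphs and consistent sets of homomorphisms.
One extremal choice produces a large family of embeddings in which the image of a vertex either determines the image of another vertex or predicts it poorly.
Sparsity then identifies the parts to be duplicated, and resampling those parts at random produces the duplicated graph as an induced subgraph.
The resulting upper bound needs fewer hypotheses than the original one.
\end{abstract}

\section{Introduction} \label{sec:intro}

For graphs\footnote{Graphs are finite and simple, and classes of graphs are closed under isomorphism.} $H$ and $G$, a map from $V(H)$ to $V(G)$ that sends edges to edges is called a {\it homomorphism}.
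Subgraphs and induced subgraphs isomorphic to $H$ correspond to special kinds of homomorphisms.
When $H$ is fixed and $G$ ranges over the $n$-vertex members of a sparse class, the first problem is to find the exponent of $n$ in the largest possible count.

Wormald \cite{w} and Eppstein \cite{e} showed that a $3$-connected graph has $O(n)$ copies in a planar graph.
Huynh, Joret and Wood \cite{hjw} found the exponent for every graph $H$ and every surface, and Huynh and Wood \cite{hw} found it for forests in many sparse classes.
Ne\v{s}et\v{r}il and Ossona de Mendez \cite{no_count} proved that the exponent for induced copies in a hereditary nowhere dense class is an integer, up to an $o(1)$ term.
More recently, English and Spiro \cite{es} related the number of copies of a tree to duplication in classes defined by forbidden subgraphs.
Part of this work goes back to the following question.

\begin{question}[\cite{e}] \label{que}
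Can the largest number of copies of a fixed graph in an $n$-vertex member of a proper minor-closed family be $\Theta(n^k)$ with $k$ not an integer?
\end{question}

Liu \cite[Theorem 5.6]{liu} answered Question \ref{que} negatively with a much more general theorem.
His proof, the only one we know, takes thirteen lemmas.
It extends a structural argument of Liu and Wei \cite{lw} to construct a special ordering of the host graph, counts homomorphisms along that ordering, and extracts a duplicated graph by several Ramsey-type steps.

This paper gives a new proof of Liu's theorem, which we restate as Theorem \ref{main}.
It differs from the original in the following ways.
\begin{itemize}
\item All the difficulty lies in one statement, Lemma \ref{counting}, which is proved from scratch in about two pages. We use no structure theorem, Ramsey theorem or sunflower lemma, and no low tree-depth coloring or generalized coloring number.
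\item Labels and non-injective homomorphisms need almost no extra work, because everything reduces to counting induced copies of finitely many labelled graphs.
\item The upper bound holds for each host graph separately (Theorem \ref{upper}). It does not need Liu's hypothesis on complete bipartite minors or his third consistency axiom.
\end{itemize}

The definitions and the lower bound below are Liu's, and several ingredients of the new argument have well-known ancestors.
Passing to a large homogeneous subfamily is the idea of F\"{u}redi's delta-system lemma \cite{f}, and obtaining a spread family from a maximal choice is familiar from the work of Alweiss, Lovett, Wu and Zhang \cite{alwz}.
The initial random partition is due to Erd\H{o}s and Kleitman \cite{ek}, and it plays the role of the coherent families in \cite{e,hjw,hw}.
Claim 2 in the proof of Lemma \ref{counting} is an analog of the fraternity rule in the transitive fraternal augmentations of \cite{no_grad}.
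Counting from the sources of an orientation is standard for degenerate graphs (see \cite{b}), and gluing conditionally independent samples is standard in entropy proofs of homomorphism inequalities (see \cite{kr}).

\subsection{The lower bound by duplication} \label{subsec:lower}

We first recall the setting of \cite{liu}.

\subsubsection{Labelled graphs}

Fix a quasi-order $Q=(U,\preceq)$ with $U$ finite.
A {\it march} is a sequence of distinct vertices.
A {\it labelled graph} is a graph $G$ together with a function $f_G$ that assigns elements of $U$ to some of its marches, where the entries of every labelled march must form a clique.
These are the legal $Q$-labelled graphs of \cite{liu}.
We suppress $f_G$ from the notation, and a graph with no labelled march is just an ordinary graph.

An {\it isomorphism} of labelled graphs is a graph isomorphism that matches up the labelled marches and preserves their labels.
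A {\it subgraph} is obtained by deleting vertices, edges and labels.
The {\it induced subgraph} $G[X]$ keeps all edges and labelled marches inside $X$, and a class is {\it hereditary} if it is closed under taking induced subgraphs.
An {\it embedding} of $J$ in $G$ is an isomorphism from $J$ to an {\it induced} subgraph of $G$.
A {\it homomorphism} from $H$ to $G$ is a graph homomorphism $\phi$ such that, for each labelled march $m$ of $H$, the march $\phi(m)$ is labelled and $f_H(m) \preceq f_G(\phi(m))$.

\subsubsection{Consistent sets of homomorphisms}

Let $\G$ be a hereditary class of labelled graphs, and let $H$ be a labelled graph.
A set $\HH$ of homomorphisms from $H$ to members of $\G$ is {\it consistent} if it has the following properties.
\begin{itemize}
\item[(CON1)] If $G \in \G$ and the image of a homomorphism $\phi$ from $H$ to $G$ lies in $X \subseteq V(G)$, then $\phi$ is in $\HH$ as a map to $G$ if and only if it is in $\HH$ as a map to $G[X]$.
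\item[(CON2)] $\HH$ is closed under composition with isomorphisms between members of $\G$.
\item[(CON3)] Let $G_1,G_2 \in \G$, and let $\iota$ be an isomorphism from $G_2$ to a spanning subgraph $G_1'$ of $G_1$. If $\phi \in \HH$ is a map to $G_1$ that is also a homomorphism to $G_1'$, then $\iota^{-1} \circ \phi \in \HH$.
\end{itemize}
The sets of all homomorphisms, of all injective homomorphisms and of all embeddings are consistent.
By (CON1) and (CON2), if $\pi$ is a homomorphism from $H$ to $J$ and $\psi$ is an embedding of $J$ in a member of $\G$, then
\begin{equation} \label{eq:compose}
\pi \in \HH \quad \text{if and only if} \quad \psi \circ \pi \in \HH.
\end{equation}
We write $\ex(H,\HH,\G,n)$ for the largest number of members of $\HH$ whose codomain is a single $n$-vertex member of $\G$; it is $0$ if $\G$ has no such member.

\subsubsection{Duplication}

For $X \subseteq V(J)$, let $N_J(X)$ be the set of vertices outside $X$ that have a neighbor in $X$, and let $N_J[X]=X \cup N_J(X)$.
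A {\it separation} of $J$ is a pair $(A,B)$ with $A \cup B=V(J)$ and no edge between $A-B$ and $B-A$.
A collection $\L$ of separations is {\it independent} if $A-B \neq \emptyset$ for each $(A,B) \in \L$, and $A \subseteq B'$ for all distinct $(A,B),(A',B') \in \L$.
The labelled graph $J \wedge_w \L$ consists of $w$ copies of $J$ glued along $\bigcap_{(A,B) \in \L}B$, where the empty intersection is $V(J)$.
We call $\L$ {\it $\G$-duplicable} if $J \wedge_w \L \in \G$ for infinitely many $w$.
As $\G$ is hereditary, this then holds for all $w \geq 1$.

An independent collection $\L$ of separations of $H$ is {\it $(\G,\HH)$-duplicable} if some $\pi \in \HH$ maps $H$ onto a labelled graph $J$ so that $\pi(A-B) \cap \pi(B)=\emptyset$ for all $(A,B) \in \L$, and
$$\{(N_J[\pi(A-B)],\ V(J)-\pi(A-B)): (A,B) \in \L\}$$
is a $\G$-duplicable independent collection of size $|\L|$.
The largest size of such an $\L$ is denoted by $\dup_\HH(H,\G)$.
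This number is defined exactly when $\HH \neq \emptyset$, since the empty collection then qualifies by (CON1).

We will work with vertex sets instead of separations.
A {\it packing} of $J$ is a set $\C$ of nonempty subsets of $V(J)$, its {\it parts}, that are pairwise disjoint and have no edges between them.
Its {\it core} is the set of vertices in no part.
A packing gives the independent collection
$$\L_J(\C)=\{(N_J[C],V(J)-C): C \in \C\},$$
and we put $J \wedge_w \C=J \wedge_w \L_J(\C)$.
This labelled graph consists of the core and $w$ copies $C^1,\ldots,C^w$ of every part $C$.
Each of its cliques, and hence each of its labelled marches, lies in the core or in some $C^j \cup N_J(C)$.

A {\it witness} is a triple $(\pi,J,\C)$ in which $\pi \in \HH$ maps $H$ onto $J$, and $\C$ is a packing of $J$ with $J \wedge_w \C \in \G$ for all $w \geq 1$.
The sets $A-B$ of an independent collection form a packing of the same size, with core $\bigcap B$.
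So every $(\G,\HH)$-duplicable collection yields a witness with the same number of parts.
Conversely, if $(\pi,J,\C)$ is a witness, then $\{\pi^{-1}(C): C \in \C\}$ is a packing of $H$, and its independent collection is $(\G,\HH)$-duplicable.
Therefore
\begin{equation} \label{eq:witness}
\dup_\HH(H,\G)=\max\{|\C|: (\pi,J,\C) \text{ is a witness}\}.
\end{equation}

\subsubsection{The lower bound}

From now on, $\G$ is a hereditary class of labelled graphs, $H$ is a labelled graph on $h \geq 1$ vertices, and $\HH$ is a nonempty consistent set of homomorphisms from $H$ to members of $\G$.
We call $\HH$ {\it unbounded} if its members have arbitrarily large codomains.

\begin{prop} \label{lower}
If $\dup_\HH(H,\G) \geq 1$ or $\HH$ is unbounded, then for all $n \geq h$,
$$\ex(H,\HH,\G,n) \geq (2h)^{-h}n^{\dup_\HH(H,\G)}.$$
\end{prop}

\begin{pf}
Let $q=\dup_\HH(H,\G)$, so $q \leq h$.
If $q=0$, take a member of $\HH$ whose codomain has at least $n$ vertices, and restrict the codomain to $n$ vertices containing the image.

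If $q \geq 1$, take a witness $(\pi,J,\C)$ with $q$ parts, and let $w=\lfloor n/h \rfloor \geq n/(2h)$.
Since $J \wedge_w \C$ has at most $n$ vertices and $J \wedge_n \C$ has at least $n$, some $n$-vertex $G \in \G$ has $J \wedge_w \C$ as an induced subgraph.
Selecting one copy of each part gives $w^q$ embeddings of $J$ in $G$.
Their compositions with $\pi$ are distinct because $\pi$ is onto, and they are in $\HH$ by (\ref{eq:compose}).
\end{pf}

\bigskip

The hypothesis of Proposition \ref{lower} is not stated in \cite{liu}, but it is necessary.
If $\HH$ is not unbounded, then $\ex(H,\HH,\G,n)=0$ for all large $n$.
This happens, for example, when $H=K_2$ and $\G$ consists of $K_2$ and the edgeless graphs.
Excluding this degenerate case from the lower bound is our only correction to Liu's statement.

\subsection{Main results} \label{subsec:main}

The {\it $j$-subdivision} of a graph is obtained by subdividing every edge exactly $j$ times.
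For a real number $d \geq 1$, we say that $G$ is {\it $(d,h)$-sparse} if, for every $0 \leq j \leq h$, every graph whose $j$-subdivision is a subgraph of $G$ has an orientation with all out-degrees at most $d$.
Labels play no role in this definition.
Taking $j=0$ shows that $G$ itself has such an orientation.

\begin{theorem} \label{upper}
There is a constant $c=c(Q,\G,H)$ such that for every $d \geq 1$ and every $(d,h)$-sparse $G \in \G$, at most
$$c\,d^{h^2}|V(G)|^{\dup_\HH(H,\G)}$$
members of $\HH$ have codomain $G$.
\end{theorem}

Liu's general theorem has a more technical statement, which we give and deduce in Section \ref{sec:homo}.
Its two principal consequences are easy to describe.
An {\it $\ell$-shallow minor} of $G$ is a graph obtained from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $\ell$.
A class has {\it bounded expansion} if, for each $\ell$, the $\ell$-shallow minors of its members have bounded average degree.
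It is {\it nowhere dense} if, for each $\ell$, they have bounded clique number.

\begin{corollary}[{\cite[Theorems 1.4 and 1.7]{liu}}] \label{classes}
Assume that $\HH$ is unbounded.
\begin{enumerate}
\item If $\G$ has bounded expansion, then $\ex(H,\HH,\G,n)=\Theta(n^{\dup_\HH(H,\G)})$.
\item If $\G$ is nowhere dense, then $\ex(H,\HH,\G,n)=n^{\dup_\HH(H,\G)+o(1)}$.
\end{enumerate}
\end{corollary}

\subsection{Organization of this paper}

Section \ref{sec:counting} proves the counting lemma for embeddings.
Section \ref{sec:homo} deduces Theorem \ref{upper}, Liu's general theorem and Corollary \ref{classes}, in that order.

\subsection{Notations}

We write $[w]$ for $\{1,\ldots,w\}$ and $\phi|_S$ for the restriction of a map $\phi$ to $S$.
In an oriented graph $L$, the set of out-neighbors of $v$ is $N_L^+(v)$, and $N_L^+[v]=N_L^+(v) \cup \{v\}$.
If every subgraph $L'$ of a graph $L$ has at most $\frac{d}{2}|V(L')|$ edges, then $L$ has an orientation with all out-degrees at most $d$: repeatedly remove a vertex of minimum degree, directing its remaining edges away from it.

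\section{A counting lemma} \label{sec:counting}

\begin{lemma} \label{counting}
Let $h,w$ be positive integers, let $d \geq 1$, and let $K=(d+1)w^2h^2$.
Let $J$ be a labelled graph with $1 \leq |V(J)| \leq h$, and let $G$ be a $(d,h)$-sparse labelled graph on $n$ vertices in which $J$ embeds.
Then $J$ has a packing $\C$ such that
\begin{enumerate}
\item there are at most $h^hK^{h^2}n^{|\C|}$ embeddings of $J$ in $G$, and
\item $J \wedge_w \C$ embeds in $G$.
\end{enumerate}
\end{lemma}

\begin{pf}
Distribute the vertices of $G$ independently and uniformly among sets $V_x$, for $x \in V(J)$.
A given embedding $\phi$ satisfies $\phi(x) \in V_x$ for all $x$ with probability at least $h^{-h}$.
So we can fix the sets $V_x$ such that the family $\F_0$ of embeddings with this property contains at least an $h^{-h}$ fraction of all embeddings of $J$ in $G$.

A set $S \subseteq V(J)$ {\it determines} a vertex $y$ in a family $\F \subseteq \F_0$ if any two members of $\F$ that agree on $S$ also agree on $y$.
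Let $\delta(\F)$ be the number of pairs $(S,y)$ such that $|S| \leq 1$, $y \notin S$, and $S$ determines $y$ in $\F$.
Then $0 \leq \delta(\F) \leq h^2$, and a pair counted for a family is also counted for all its subfamilies.
Choose
$$\F \subseteq \F_0 \quad \text{with} \quad K^{\delta(\F)}|\F| \quad \text{as large as possible.}$$
Comparing $\F$ with $\F_0$ shows that $\F \neq \emptyset$ and
\begin{equation} \label{eq:large}
\text{there are at most } h^hK^{h^2}|\F| \text{ embeddings of } J \text{ in } G.
\end{equation}
If $|\F|=1$, then $\C=\emptyset$ satisfies the lemma, so assume $|\F| \geq 2$.
From now on, ``determines'' refers to $\F$ unless another family is named.
We write $x \to y$ if $\{x\}$ determines $y$.
This relation is reflexive and transitive.

\medskip

\noindent{\bf Claim 1:} Suppose that $|S| \leq 1$ and $S$ does not determine $y$.
Let $\psi$ be a uniformly random member of $\F$, and let $Z$ be a random set of at most $m$ vertices of $G$ that is conditionally independent of $\psi$ given $\psi|_S$.
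Then $\Pr(\psi(y) \in Z) \leq m/K$.

\noindent{\bf Proof of Claim 1:}
Divide $\F$ into classes according to the restriction to $S$.
In each class, select a most frequent image of $y$ and keep only the members with that image.
Let $\F'$ be the family of members kept.
Then $S$ determines $y$ in $\F'$, so $\delta(\F') \geq \delta(\F)+1$, and the choice of $\F$ gives $|\F'| \leq |\F|/K$.

Given $Z$ and the class $\A$ that contains $\psi$, the map $\psi$ is uniform in $\A$.
So $\psi(y) \in Z$ has conditional probability at most $m|\A \cap \F'|/|\A|$.
Averaging over the classes gives $\Pr(\psi(y) \in Z) \leq m|\F'|/|\F| \leq m/K$.
$\Box$

\medskip

\noindent{\bf Claim 2:} Let $P$ be a path in $J$ with distinct ends $x$ and $y$, such that $z \to x$ and $z \to y$ for every internal vertex $z$ of $P$.
Then $x \to y$ or $y \to x$.
In particular, this conclusion holds for every edge $xy$ of $J$.

\noindent{\bf Proof of Claim 2:}
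Let $L$ be the graph on $V_x \cup V_y$ with edge set $\{\phi(x)\phi(y): \phi \in \F\}$.
For each edge $e$ of $L$, choose one $\phi_e \in \F$ that gives $e$.
The internal vertices of the path $\phi_e(P)$ lie outside $V_x \cup V_y$.
If $\phi_e(P)$ and $\phi_{e'}(P)$ share an internal vertex, then $\phi_e(z)=\phi_{e'}(z)$ for some internal vertex $z$ of $P$, because the sets $V_z$ are disjoint.
Since $z \to x$ and $z \to y$, this forces $e=e'$.
Hence $G$ contains the $(|V(P)|-2)$-subdivision of $L$, and so we can orient $L$ with all out-degrees at most $d$.

For a uniformly random $\psi \in \F$, we always have $\psi(y) \in N_L^+(\psi(x))$ or $\psi(x) \in N_L^+(\psi(y))$.
If neither $x \to y$ nor $y \to x$, then Claim 1, with $S=\{x\}$ and with $S=\{y\}$, shows that each of these events has probability at most $d/K$.
But $h \geq 2$ here, so $2d/K<1$, a contradiction.
$\Box$

\medskip

Call $x \in V(J)$ a {\it source} if $y \to x$ implies $x \to y$ for every $y \in V(J)$.
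By transitivity and finiteness, every vertex is determined by some source, and every vertex that determines a source is itself a source.
Let $\C$ consist of the vertex sets of the components of the subgraph of $J$ induced by the sources.
This is a packing, and its core is the set of non-sources.

By Claim 2, adjacent sources determine each other, so any two vertices in the same part determine each other.
A member of $\F$ is therefore specified by its values on one vertex from each part.
Thus $|\F| \leq n^{|\C|}$, and Statement 1 follows from (\ref{eq:large}).

\medskip

\noindent{\bf Claim 3:} For each $C \in \C$, there is a set $S_C \subseteq V(J)$ with $|S_C| \leq 1$ that determines every vertex of $N_J(C)$ and determines no source.

\noindent{\bf Proof of Claim 3:}
Suppose first that $N_J(C) \neq \emptyset$.
A vertex $u \in N_J(C)$ is not a source, so it determines no source.
By Claim 2, its neighbors in $C$ determine $u$, and hence all vertices of $C$ do.
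Any two distinct vertices of $N_J(C)$ are the ends of a path whose internal vertices are in $C$, so Claim 2 shows that one of them determines the other.
By transitivity, some $u \in N_J(C)$ determines all of $N_J(C)$, and we take $S_C=\{u\}$.

If $N_J(C)=\emptyset$, take $S_C=\emptyset$.
Suppose that $\emptyset$ determines a source $x$.
Then every vertex determines $x$, so $x$ determines every vertex.
Hence $\emptyset$ determines every vertex, contrary to $|\F| \geq 2$.
$\Box$

\medskip

We now construct an embedding of $J^*=J \wedge_w \C$.
Choose $\phi \in \F$ uniformly at random.
Given $\phi$, choose $\phi_{C,j}$ independently for all $C \in \C$ and $j \in [w]$, uniformly among the members of $\F$ that agree with $\phi$ on $S_C$.
Each $\phi_{C,j}$ is then uniformly distributed in $\F$.
Define $\Phi: V(J^*) \to V(G)$ by using $\phi$ on the core and $\phi_{C,j}$ on the copy $C^j$ of $C$.

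Let $D_C$ be the set of vertices determined by $S_C$.
By Claim 3, $D_C$ contains $N_J(C)$ and is contained in the core.
The {\it blocks} of $J^*$ are the core and the sets $C^j \cup D_C$.
Since $\phi$ and $\phi_{C,j}$ agree on $D_C$, the map $\Phi$ coincides on each block with a single member of $\F$, once $C^j$ is identified with $C$.
So $\Phi$ embeds the subgraph induced by each block.
Moreover, every clique of $J^*$ lies in a block.

Fix an orientation of $G$ with all out-degrees at most $d$.

\medskip

\noindent{\bf Claim 4:} If no block contains both $a$ and $b$, then $\Pr\big(\Phi(a) \in N_G^+[\Phi(b)]\big) \leq (d+1)/K$.

\noindent{\bf Proof of Claim 4:}
By construction, given the common restriction of $\phi$ and $\phi_{C,j}$ to $S_C$, the map $\phi_{C,j}$ is independent of the tuple formed by $\phi$ and all the other chosen maps.
We apply Claim 1 with $Z=N_G^+[\Phi(b)]$ and $m=d+1$.

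Suppose that $a \in C^j$ is the copy of $y \in C$.
Then $b \notin C^j$, so $Z$ is a function of the maps other than $\phi_{C,j}$.
As $S_C$ does not determine the source $y$, Claim 1 applies with $\psi=\phi_{C,j}$ and $S=S_C$.

Suppose instead that $a$ is in the core.
Then $b$ is in some $C^j$, and $a \notin D_C$.
Now $Z$ is a function of $\phi_{C,j}$, and Claim 1 applies with $\psi=\phi$, $S=S_C$ and $y=a$.
$\Box$

\medskip

Since $|V(J^*)| \leq wh$, there are fewer than $w^2h^2=K/(d+1)$ ordered pairs of distinct vertices of $J^*$.
So for some outcome, none of the events in Claim 4 occurs.
For this outcome, any two vertices with no common block have distinct, non-adjacent images, and they are also non-adjacent in $J^*$.
Hence $\Phi$ is injective and preserves both adjacency and non-adjacency.
A labelled march of $J^*$ or of $G[\Phi(V(J^*))]$ corresponds to a clique of $J^*$, and that clique lies in a block.
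So $\Phi$ also matches up the labelled marches and their labels.
Thus $\Phi$ is an embedding, which proves Statement 2.
\end{pf}

\section{Homomorphism counts and shallow subdivisions} \label{sec:homo}

\noindent{\bf Proof of Theorem \ref{upper}.}
Since $Q$ is finite, the members of $\G$ with between $1$ and $h$ vertices fall into finitely many isomorphism classes.
Let $J_1,\ldots,J_M$ be representatives.
They have finitely many packings in total, and $\G$ is hereditary.
So we can fix $w$ such that, for every $i$ and every packing $\C$ of $J_i$, if $J_i \wedge_w \C \in \G$, then $J_i \wedge_{w'} \C \in \G$ for all $w' \geq 1$.

Let $G \in \G$ be $(d,h)$-sparse with $n$ vertices.
The image of any $\phi \in \HH$ with codomain $G$ induces a copy of some $J_i$.
Hence $\phi=\psi \circ \pi$, where $\psi$ is an embedding of $J_i$ in $G$ and $\pi$ is a homomorphism from $H$ onto $J_i$.
By (\ref{eq:compose}), $\pi \in \HH$.

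At most $Mh^h$ pairs $(J_i,\pi)$ arise in this way.
For each of them, let $\C$ be the packing of $J_i$ given by Lemma \ref{counting}.
Then $J_i \wedge_w \C$ embeds in $G$, so it belongs to $\G$.
By the choice of $w$, the triple $(\pi,J_i,\C)$ is a witness, and so $|\C| \leq \dup_\HH(H,\G)$ by (\ref{eq:witness}).
Statement 1 of Lemma \ref{counting} bounds the number of choices for $\psi$.
As $d+1 \leq 2d$, the number of choices for $\phi$ is at most
$$Mh^{2h}(2w^2h^2)^{h^2}\,d^{h^2}n^{\dup_\HH(H,\G)}.$$
This proves the theorem.
\enspace\vrule height5pt depth0pt width5pt

\bigskip

Liu's theorem also describes an optimal collection of separations when the homomorphisms are injective.
The next lemma supplies that description, and it is the only place where we use (CON3).

\begin{lemma} \label{connected}
Assume that every member of $\HH$ is injective.
Then there is a witness $(\pi,J,\C)$ with $|\C|=\dup_\HH(H,\G)$ such that $V(J)=V(H)$, the map $\pi$ is the identity, and $H[C]$ is connected for every $C \in \C$.
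\end{lemma}

\begin{pf}
Take a witness $(\pi,J,\C)$ with as many parts as possible.
As $\pi$ is a bijection, (CON2) lets us rename the vertices of $J$ so that $\pi$ is the identity.

Suppose that some $C \in \C$ splits into nonempty sets $C_1$ and $C_2$ with no edge of $H$ between them.
Form $J'$ from $J$ by deleting the edges between $C_1$ and $C_2$ and the labels of all marches that meet both sets.
Then $\C'=(\C-\{C\}) \cup \{C_1,C_2\}$ is a packing of $J'$.
In $J \wedge_{2w} \C$, keep the core, the first $w$ copies of $C_1$, the last $w$ copies of $C_2$, and the first $w$ copies of every other part.
These vertices induce a copy of $J' \wedge_w \C'$.
Hence $J' \wedge_w \C' \in \G$ for all $w \geq 1$, and in particular $J' \in \G$.

No edge of $H$ meets both $C_1$ and $C_2$, and so no labelled march of $H$ does.
Thus the identity is a homomorphism from $H$ to $J'$, and it belongs to $\HH$ by (CON3).
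This gives a witness with $|\C|+1$ parts, a contradiction.
\end{pf}

\bigskip

We can now prove Liu's theorem.
It asserts the existence of positive constants $r_0$ and $r_1$, depending on $r$ and $h$, for which the statement below holds.
We show that $r_0=2$ and $r_1=\frac12$ always work.
Recall that $Q$, $\G$, $H$ and $\HH$ are arbitrary, subject to the conventions in Section \ref{subsec:lower}.

\begin{theorem}[{\cite[Theorem 5.6]{liu}}] \label{main}
Let $r_0=2$ and $r_1=\frac12$.
For all positive integers $r,t$ and positive real numbers $k,k'$, there are $c_1,c_2>0$ with the following property.
Suppose that $0 \leq \epsilon \leq \frac{1}{20h^2}$ and $0 \leq \epsilon' \leq r_1$, and that every $G \in \G$ satisfies these conditions.
\begin{itemize}
\item[(a)] Every induced subgraph $L$ of $G$ has at most $k|V(L)|^{1+\epsilon}$ edges.
\item[(b)] If a subgraph of $G$ can be obtained from a graph $L$ by subdividing each edge at least once and at most $4h+1$ times, then $L$ has at most $k'|V(L)|^{1+\epsilon'}$ edges.
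\item[(c)] $G$ has no $K_{r,t}$-minor in which the $r$ branch sets on one side are single vertices, and each of the $t$ branch sets on the other side has at most $2hr+1$ vertices and radius at most $2h$.
\end{itemize}
Let $q=\dup_\HH(H,\G)$ and $\epsilon_0=(1+\epsilon'(r-1))^{r_0}$.
Then the following hold.
\begin{enumerate}
\item $\ex(H,\HH,\G,n) \geq c_1n^q$ for all $n \geq h$, except in the degenerate case where $q=0$ and $\HH$ is not unbounded.
\item $\ex(H,\HH,\G,n) \leq c_2n^{q+(1+\epsilon-\frac{1}{\epsilon_0})h^2}$ for all $n \geq 1$.
\item If every member of $\HH$ is injective, then $H$ has a $(\G,\HH)$-duplicable independent collection $\L$ of $q$ separations such that $|X \cap Y| \leq r-1$ and $H[X-Y]$ is connected for every $(X,Y) \in \L$.
\end{enumerate}
\end{theorem}

\begin{pf}
Statement 1 is Proposition \ref{lower}, with $c_1=(2h)^{-h}$.

For Statement 2, put $\eta=\epsilon'$ if $r \geq 2$, and $\eta=0$ if $r=1$.
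Let $G \in \G$ have $n$ vertices, and let $L$ be a graph whose $j$-subdivision is a subgraph of $G$, where $0 \leq j \leq h$.
Note that $|V(L)| \leq n$.
\begin{itemize}
\item If $j=0$, then $|E(L)| \leq kn^{\epsilon}|V(L)|$ by (a).
\item If $j \geq 1$ and $r \geq 2$, then $|E(L)| \leq k'n^{\eta}|V(L)|$ by (b).
\item If $r=1$, then $G$ has maximum degree less than $t$ by (c), so $|E(L)| \leq t|V(L)|$.
\end{itemize}
The same bounds apply to all subgraphs of $L$.
Hence $G$ is $(d,h)$-sparse for $d=2\max\{k,k',t\}\,n^{\max\{\epsilon,\eta\}}$.
Theorem \ref{upper} gives
$$\ex(H,\HH,\G,n) \leq c_2n^{q+\max\{\epsilon,\eta\}h^2}, \qquad \text{where } c_2=c\,(2\max\{k,k',t\})^{h^2}.$$
It remains to check that $\eta \leq 1-\frac{1}{\epsilon_0}$.
If $r=1$, both sides are $0$.
If $r \geq 2$, then since $\epsilon' \leq \frac12$,
$$(1-\epsilon')\epsilon_0 \geq (1-\epsilon')(1+\epsilon')^2=1+\epsilon'(1-\epsilon'-\epsilon'^2) \geq 1,$$
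as required.

For Statement 3, take the witness $(\pi,J,\C)$ from Lemma \ref{connected}, and let $\L=\L_H(\C)$.
This is a $(\G,\HH)$-duplicable independent collection of size $q$.
The member $(X,Y)$ that corresponds to $C \in \C$ has $X-Y=C$ and $X \cap Y=N_H(C)$, so $H[X-Y]$ is connected.
Suppose that $|N_H(C)| \geq r$.
The set $N_H(C)$ lies in the core, and $H[C]$ is connected with at most $h$ vertices.
So $r$ vertices of $N_H(C)$ and the $t$ copies of $C$ violate (c) in the graph $J \wedge_t \C \in \G$.
Hence $|X \cap Y| \leq r-1$.
\end{pf}

\bigskip

\noindent{\bf Proof of Corollary \ref{classes}.}
Both lower bounds follow from Proposition \ref{lower}.
If $G$ contains the $j$-subdivision of $L$ for some $j \leq h$, then every subgraph of $L$ is an $h$-shallow minor of $G$.
So if $\G$ has bounded expansion, its members are $(d,h)$-sparse for one constant $d$, and Theorem \ref{upper} gives Statement 1.

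For Statement 2 we use, as Liu does, the following theorem of Ne\v{s}et\v{r}il and Ossona de Mendez \cite[Theorem 4.1]{no_nd}.
If $\G$ is nowhere dense, then for every $\epsilon>0$ there is $k \geq 1$ such that each $h$-shallow minor $L$ of a member of $\G$ has at most $k|V(L)|^{1+\epsilon}$ edges.
The $n$-vertex members of $\G$ are therefore $(2kn^{\epsilon},h)$-sparse.
Theorem \ref{upper} gives $\ex(H,\HH,\G,n)=O(n^{\dup_\HH(H,\G)+\epsilon h^2})$ for every $\epsilon>0$.
\enspace\vrule height5pt depth0pt width5pt

\section{Concluding remarks}

Sparsity enters the proof of Lemma \ref{counting} twice.
Claim 2 uses it for subdivisions in order to find the parts, and Claim 4 uses it for the host graph itself in order to make the duplicated graph induced.
The first use cannot be avoided.
The induced subgraphs of $1$-subdivisions of complete graphs form a hereditary class of $2$-degenerate graphs.
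Their $6$-cycles correspond to triangles of a graph with at most $n$ edges, so the maximum number of $6$-cycles is $\Theta(n^{3/2})$, and the exponent is not an integer.

The constant in Theorem \ref{upper} depends on the class only through the number $w$ of copies needed to recognize a duplicable packing and the number of small labelled graphs.
For fixed $h$, the dependence on $w$ and on $d$ is polynomial.
We have not tried to improve the exponent $h^2$.

\end{document}
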